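\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vH}{\bm{H}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Sharp threshold for mean curvature flow with transport]{The sharp Sobolev threshold for mean curvature flow with transport terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

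\begin{abstract}
We determine, in every dimension, all exponents $p,q$ for which the mean curvature flow of hypersurfaces with an arbitrary transport term in $L^q_tW^{1,p}_x$ has a weak solution. In particular, we construct global Brakke flows for scaling-critical transport terms. The main tool is a trace inequality for integral varifolds which requires no density bound. In the supercritical range, we exhibit a divergence-free transport term under which the area of a flat hypersurface blows up instantaneously. For hypersurfaces of dimension at least two, this field belongs to the energy class of the Navier-Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with hypersurfaces $\Gamma_t=\partial E_t\subset\R^{n+1}$ which move by
\begin{equation}\label{eq:flow}
 \bm{V}=\vH+(\vf\cdot\bm{n})\bm{n}\quad\text{on }\Gamma_t,\ t>0,
\end{equation}
where $\bm{V}$ is the normal velocity, $\vH$ is the mean curvature vector, and $\bm{n}$ is a unit normal. The initial set $E_0$ and the transport term $\vf:\R^{n+1}\times[0,\infty)\to\R^{n+1}$ are given. In the two-phase model of Liu-Sato-Tonegawa \cite{LST2}, $\vf$ is the velocity of an incompressible fluid, and only Sobolev norms of $\vf$ are under control. The basic question, posed explicitly by Takasao-Tonegawa \cite{TT}, is how little regularity of $\vf$ suffices for \eqref{eq:flow} to have a solution. We answer it for the spaces $L^q_tW^{1,p}_x$: the problem is solvable for all data if and only if
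\begin{equation}\label{eq:range}
 \frac{n+1}{p}+\frac2q\leq2,\qquad p>\frac{n+1}{2},\qquad p\geq\frac43 .
\end{equation}
The second condition removes only one endpoint from the first, and the third matters only for $n=1$. The norm $\|D\vf\|_{L^q_tL^p_x}$ is invariant under parabolic scaling when $\frac{n+1}p+\frac2q=2$. We call $(p,q)$ subcritical, critical or supercritical according as this sum is less than, equal to or greater than $2$.

For Lipschitz transport terms, the level set method applies; see Giga-Goto-Ishii-Sato \cite{GGIS}. For Sobolev transport terms, Liu-Sato-Tonegawa \cite{LST1} constructed global solutions in the sense of Brakke \cite{Br} when $n=1,2$. Takasao-Tonegawa \cite{TT} treated all dimensions and all finite subcritical exponents with $q>2$ and $p\geq\frac43$. They bound the density ratios by a monotonicity formula of Huisken type, and then bound the trace of $\vf$ by the Meyers-Ziemer inequality \cite{MZ}. This argument uses subcriticality, as does the regularity theory of Kasai-Tonegawa \cite{KT}.

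Mizuno-Takasao \cite{MT} obtained gradient estimates for graphs with Neumann boundary conditions under a subcritical condition on the trace of $\vf$. They showed that the gradient can blow up under a supercritical condition, and pointed out that a fluid velocity in $L^2_tH^1_x$ lies outside their theory. Gradient blow-up, however, does not prevent the flow from continuing as a weak solution.

Liu-Tonegawa \cite{LT} reached a critical case. They proved global existence for curves in the plane when $\vf\in L^\infty_tL^2_x\cap L^2_tH^1_x$; see also Tashiro \cite{Ta}, and \cite{LT2} for the coupled planar problem. Their proof bounds the density ratios by the total curvature, which is particular to $n=1$. They also expressed the expectation that the area need not remain finite in the supercritical case. To our knowledge, neither existence for critical Sobolev fields with $n\geq2$ nor supercritical nonexistence has been proved before.

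Our existence proof dispenses with density ratios. It rests on a local form of the Hardy-type inequality
\begin{equation}\label{eq:hardy}
 \int|g|^2\,d\mu\leq C\|Dg\|^2_{L^{(n+1)/2}(\R^{n+1})}\int|\vH|^2\,d\mu\qquad(n\geq2),
\end{equation}
which we prove for every integral $n$-varifold $\mu$ of finite mass with $\vH\in L^2(\mu)$. Both sides are linear in $\mu$, so that sheets may accumulate without harm. For nonexistence, we stir the hypersurface with thin rings which it cannot cross. After $N$ periods of stirring the area is at least of order $5^N$, while the norm of the transport term is of order $N$. The main point is to prove this lower bound for every weak solution, although weak solutions may change their topology.

Section \ref{sec:2} contains the definitions and the statements. The trace inequality is proved in Section \ref{sec:3}, the a priori estimates in Section \ref{sec:4}, and existence in Section \ref{sec:5}. Section \ref{sec:6} is devoted to the counterexamples.

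\section{Preliminaries and main results}\label{sec:2}

\subsection{Notation}
We write $X=(x,x_{n+1})\in\R^{n+1}$. The open ball is $B_r(X)$, and $B_r=B_r(0)$. The spatial gradient is $D$, and $A:A'$ is the Euclidean inner product of matrices. An $n$-plane $S$ is identified with the orthogonal projection onto it. We write $\|\cdot\|_p$ for the norm of $L^p(\R^{n+1})$, and $\|g\|_{1,p}=\|g\|_p+\|Dg\|_p$. A Sobolev function is identified with its precise representative, to which its mollifications converge $\mathscr{H}^n$-almost everywhere. The perimeter is $P(E;U)=|D\chi_E|(U)$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$.

A Radon measure $\mu$ on an open set $U\subset\R^{n+1}$ is \emph{admissible} if it is the weight of an integral $n$-varifold and there is $\vH\in L^2_{loc}(\mu)$ such that
\begin{equation}\label{eq:fv}
 \int S:D\vg\,d\mu=-\int\vH\cdot\vg\,d\mu\qquad\text{for }\vg\in C^1_c(U;\R^{n+1}).
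\end{equation}
Here $S$ is the approximate tangent plane. We put $\vg^\perp=(I-S)\vg$, and recall that $\vH=\vH^\perp$ by \cite[5.8]{Br}. Set $\mu(\phi)=\int\phi\,d\mu$ and
\[
 \B(\mu,\vf,\phi):=\int(D\phi-\phi\vH)\cdot(\vH+\vf^\perp)\,d\mu .
\]

\begin{definition}\label{def:weak}
A family $(\mu_t,E_t)_{0\leq t<T}$ of Radon measures and measurable sets is a \emph{weak solution} of \eqref{eq:flow} in $U\times[0,T)$ starting from $E_0$ if the following hold.
\begin{enumerate}[(W1)]
\item For a.e.\ $t$, $\mu_t$ is admissible and $\vf(\cdot,t)\in L^2_{loc}(\mu_t)$. The function $1+|\vH|^2$ is integrable with respect to $d\mu_tdt$ on compact subsets of $U\times[0,T)$.
\item For every nonnegative $\phi\in C^1_c(U\times[0,T))$, the function $t\mapsto\B(\mu_t,\vf,\phi)$ is integrable, and for all $0\leq t_1<t_2<T$,
\[
 \mu_t(\phi)\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}\bigl(\mu_t(\partial_t\phi)+\B(\mu_t,\vf,\phi)\bigr)\,dt .
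\]
\item We have $|D\chi_{E_t}|\leq\mu_t$ for all $t$, with equality at $t=0$, and $t\mapsto\chi_{E_t}$ is continuous in $L^1_{loc}(U)$.
\end{enumerate}
It is a \emph{global solution of finite energy} if $U=\R^{n+1}$, $T=\infty$, and
\[
 \sup_{t\leq\tau}\mu_t(\R^{n+1})+\int_0^\tau\!\!\int|\vH|^2\,d\mu_tdt<\infty\qquad\text{for all }\tau<\infty .
\]
\end{definition}

As in \cite{TT,LT}, condition (W3) prevents the solution from vanishing suddenly. The \emph{track} $\Gamma$ is the closure of $\bigcup_t\supp\mu_t\times\{t\}$ in $U\times[0,T)$. The time slices of a space-time set $K$ are denoted by $K_t$. By (W3), the function $\chi(X,t):=\chi_{E_t}(X)$ has a locally constant representative outside $\Gamma$, which we always use.

\subsection{Main results}

\begin{theorem}[The threshold]\label{thm:main}
Let $n\geq1$ and $1\leq p,q\leq\infty$. The following are equivalent.
\begin{enumerate}[(a)]
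\item The exponents satisfy \eqref{eq:range}.
\item For every $\vf\in L^q_{loc}([0,\infty);W^{1,p}(\R^{n+1}))$ and every set $E_0$ of finite measure and finite perimeter, there is a global solution of finite energy starting from $E_0$.
\item For every such $\vf$ and every bounded $C^1$ domain $E_0$, there is a weak solution in $\R^{n+1}\times[0,T)$ starting from $E_0$ for some $T>0$.
\end{enumerate}
\end{theorem}

This is a consequence of three more precise theorems. In the first two, we impose one of the following conditions, where $\varepsilon_0=\varepsilon_0(n)>0$ is the constant of Proposition \ref{prop:key}.
\begin{enumerate}[({A}1)]
\item $\frac{n+1}2<p\leq\infty$, $p\geq\frac43$, $\frac{n+1}p+\frac2q=2$, and $\vf\in L^q_{loc}([0,\infty);W^{1,p})$.
\item $n\geq2$, $p=\frac{n+1}2$, and $\|\vf(\cdot,t)\|_{1,p}\leq\varepsilon_0/2$ for a.e.\ $t$.
\end{enumerate}

\begin{theorem}[A priori estimates for the area]\label{thm:apriori}
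Assume {\rm(A1)} or {\rm(A2)}, and let $(\mu_t,E_t)$ be a global solution of finite energy. Then
\begin{equation}\label{eq:area}
 \mu_t(\R^{n+1})+\frac12\int_0^t\!\!\int|\vH|^2\,d\mu_sds
 \leq\mu_0(\R^{n+1})\exp\Bigl(C(n,p)\int_0^t\|D\vf\|_p^q\,ds\Bigr),
\end{equation}
where the exponential is replaced by $1$ under {\rm(A2)}. Moreover, for every $t>0$ the set $\Gamma_t$ is compact,
\begin{equation}\label{eq:support}
 \mathscr{H}^n(\Gamma_t)\leq C\sup_{s\leq t}\mu_s(\R^{n+1}),
\end{equation}
and $E_t$ agrees a.e.\ with an open set whose boundary lies in $\Gamma_t$.
\end{theorem}

\begin{theorem}[Existence of a global solution]\label{thm:exist}
Assume {\rm(A1)} or {\rm(A2)}. For every set $E_0$ of finite measure and finite perimeter, there is a global solution of finite energy starting from $E_0$.
\end{theorem}

For surfaces in $\R^3$, this covers $\vf\in L^4_tH^1_x$ and $\vf\in L^2_tW^{1,3}_x$. For curves, it covers $\vf\in L^2_tH^1_x$ without the additional bound in $L^\infty_tL^2_x$ assumed in \cite{LT}. It also gives the openness of $E_t$, which was not obtained there.

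\begin{theorem}[Nonexistence]\label{thm:non}
For each $n\geq1$ there are compactly supported fields $\vf^{(1)}$ and $\vf^{(2)}$ on $\R^{n+1}\times[0,\infty)$, smooth except at $(0,0)$, with the following properties.
\begin{enumerate}[(i)]
\item The field $\vf^{(1)}$ is divergence-free and belongs to $L^q_tW^{1,p}_x$ for every supercritical pair $(p,q)$. If $n\geq2$, then $\vf^{(1)}\in L^\infty_tL^2_x\cap L^2_tH^1_x$. The field $\vf^{(2)}$ belongs to $L^\infty_tW^{1,(n+1)/2}_x$.
\item Suppose that $E_0$ coincides near the origin with $\{x_{n+1}<u_0(x)\}$, where $u_0\in C^1$ vanishes at $0$ together with its gradient. Then neither field admits a weak solution in $U\times[0,T)$ starting from $E_0$, for any neighborhood $U$ of the origin and any $T>0$.
\end{enumerate}
\end{theorem}

The obstruction is the area itself: the proof shows that the motion law forces $\int_0^\tau P(E_t;B_\tau)\,dt=\infty$ for all small $\tau>0$. Since the statement is local, it holds under any boundary condition. In particular, for $n\geq2$ the Neumann problem of \cite{MT} with $u_0\equiv0$ and a divergence-free $\vf\in L^2_tH^1_x$ may have no weak solution on any time interval.

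\section{Trace inequality on varifolds}\label{sec:3}

We use the following theorem of Adams \cite{Ad}; see also \cite[Section 4.7]{Zi}.

\begin{lemma}\label{lem:adams}
Let $1<p<n+1$ and $p<a<\infty$. Let $\nu$ be a Radon measure on $\R^{n+1}$ such that $\nu(B_\rho(X))\leq M\rho^{a(\frac{n+1}p-1)}$ for all balls. Then
\[
 \int|g|^a\,d\nu\leq C(n,p,a)M\|Dg\|_p^a\qquad\text{for }g\in C_c^\infty(\R^{n+1}).
\]
\end{lemma}

Put
\[
 p_0:=\max\Bigl\{\frac{n+1}2,\frac43\Bigr\},\qquad\kappa:=4-\frac{2(n+1)}{p_0}.
\]
Thus $\kappa=1$ for $n=1$, and $\kappa=0$ for $n\geq2$. Letting $r\to\infty$ in the next proposition gives \eqref{eq:hardy}.

\begin{proposition}\label{prop:trace}
Let $\mu$ be admissible in $\R^{n+1}$ and let $g\in W^{1,p_0}(\R^{n+1})$. Then for every ball,
\begin{equation}\label{eq:trace}
 \int_{B_r(Y)}|g|^2\,d\mu\leq Cr^\kappa\|Dg\|_{p_0}^2\int_{B_{2r}(Y)}\bigl(|\vH|^2+r^{-2}\bigr)\,d\mu .
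\end{equation}
\end{proposition}

\begin{proof}
By scaling, let $B_r(Y)=B_1$. Since $\mu\ll\mathscr{H}^n$, Fatou's lemma reduces the proof to $g\in C_c^\infty$.

\emph{The case $n\leq2$.} Here we use the familiar computation of \cite{Si2}. Let $Z$ be the position relative to a point $X\in B_1$, and let $0<\rho\leq\frac12$ satisfy $\mu(\partial B_\rho(X))=0$. The tangential divergence of $Z/\max\{|Z|,\rho\}^n$ is $nJ$, where
\[
 J=\rho^{-n}\ \text{ for }|Z|<\rho,\qquad J=|Z^\perp|^2|Z|^{-n-2}\ \text{ for }|Z|>\rho .
\]
Since $\vH=\vH^\perp$ and $n\leq2$, we have $|\vH\cdot Z|/\max\{|Z|,\rho\}^n\leq\frac12J+\frac12|\vH|^2$ for $|Z|\leq1$. Multiply this field by a cut-off function which is supported in $B_1(X)$ and equals $1$ on $B_{1/2}(X)$. Then \eqref{eq:fv} gives
\[
 \rho^{-n}\mu(B_\rho(X))\leq C\int_{B_2}(1+|\vH|^2)\,d\mu .
\]
Since $2(\frac{n+1}{p_0}-1)=n$, Lemma \ref{lem:adams} with $a=2$ and $\nu=\mu\lfloor_{B_1}$ proves \eqref{eq:trace}.

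\emph{The case $n\geq3$.} We decompose $\mu$ according to a stopping radius, in the spirit of the proofs of the isoperimetric inequality in \cite{Al,MS}. Let $a=n-\frac12$, so that $a>p_0\geq2$. For $X\in\supp\mu$ and $m(\rho)=\mu(B_\rho(X))$, radial test fields in \eqref{eq:fv} give
\[
 nm(\rho)\leq\rho m'(\rho)+\rho\int_{B_\rho(X)}|\vH|\,d\mu\qquad\text{for a.e. }\rho .
\]
For $k\geq0$, let $G_k$ be the Borel set of all $X\in B_1\cap\supp\mu$ such that
\begin{equation}\label{eq:stop}
 \rho\int_{B_\rho(X)}|\vH|\,d\mu\leq\frac12\mu(B_\rho(X))\qquad\text{for all }0<\rho\leq2^{-k}.
\end{equation}
By the differentiation theorem, $\mu$-a.e.\ point of $B_1$ belongs to some $G_k$. For $X\in G_k$ we have $m'/m\geq a/\rho$ a.e.\ on $(0,2^{-k})$. As $m$ is nondecreasing,
\begin{equation}\label{eq:growth}
 \mu(B_\rho(X))\leq(2^k\rho)^a\mu(B_{2^{-k}}(X))\qquad\text{for }\rho\leq2^{-k}.
\end{equation}

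Let $A_0=G_0$ and $A_k=G_k\setminus G_{k-1}$. If $k\geq1$ and $X\in A_k$, the inequality in \eqref{eq:stop} fails for some $\rho\in(2^{-k},2^{1-k}]$. The set where $|\vH|\leq1/(4\rho)$ contributes at most $\frac14\mu(B_\rho(X))$ to its left-hand side. Hence
\[
 \mu(B_{2^{-k}}(X))\leq\mu(B_\rho(X))\leq4\rho\int_{B_\rho(X)\cap\{|\vH|>1/(4\rho)\}}|\vH|\,d\mu .
\]
For a dyadic cube $Q$ of side $2^{-k}$ meeting $B_1$, we therefore have $\mu(B_{2^{-k}}(X))\leq m_Q$ for all $X\in A_k\cap Q$, where
\[
 m_Q:=2^{3-k}\int_{5Q\cap B_2\cap\{|\vH|>2^{k-3}\}}|\vH|\,d\mu\quad(k\geq1),\qquad m_Q:=\mu(B_2)\quad(k=0).
\]

Let $\nu=\mu\lfloor_{A_k\cap Q}$. The set $A_k\cap Q$ is covered by $C$ balls of radius $2^{-k}$ centered in it, so $\nu(\R^{n+1})\leq Cm_Q$. Together with \eqref{eq:growth}, this gives $\nu(B_\rho(X))\leq Cm_Q(2^k\rho)^a$ for all balls. Since $\frac{n+1}{p_0}-1=1$, H\"older's inequality and Lemma \ref{lem:adams} yield
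\[
 \int_{A_k\cap Q}|g|^2\,d\mu\leq Cm_Q^{1-2/a}\bigl(2^{ka}m_Q\bigr)^{2/a}\|Dg\|_{p_0}^2=C4^km_Q\|Dg\|_{p_0}^2 .
\]
Finally,
\[
 \sum_{k\geq1}\sum_Q4^km_Q\leq C\int_{B_2}|\vH|\sum_{k:\,2^k<8|\vH|}2^k\,d\mu\leq C\int_{B_2}|\vH|^2\,d\mu ,
\]
and the terms with $k=0$ sum to at most $C\mu(B_2)$.
\end{proof}

Let $\vf_R$ denote the convolution of $\vf$ with a standard spatial mollifier supported in $B_R$. The next estimate shows that $\vf-\vf_R$ is absorbed by the dissipation, while $\vf_R$ acts as a Lipschitz field.

\begin{proposition}\label{prop:key}
There is $\varepsilon_0=\varepsilon_0(n)\in(0,1)$ with the following property. Let $\mu$ be admissible in $\R^{n+1}$ with $\int(1+|\vH|^2)\,d\mu<\infty$. Let $p_0\leq p\leq\infty$, $\vf\in W^{1,p}(\R^{n+1})$, and
\[
 R^{2-\frac{n+1}p}\|D\vf\|_p\leq\varepsilon_0 .
\]
Let $w>0$ be a bounded $C^1$ function with $|Dw|\leq w/r$, where $0<r\leq\infty$. Then $\vf\in L^2(\mu)$ and
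\begin{equation}\label{eq:key}
 \Bigl|\B(\mu,\vf,w)+\int\bigl(w|\vH|^2-Dw\cdot\vf_R\bigr)d\mu\Bigr|
 \leq\int w\Bigl(\frac12|\vH|^2+\frac C{R^2}+\frac C{r^2}\Bigr)d\mu .
\end{equation}
\end{proposition}

\begin{proof}
The field $\vg=\vf-\vf_R$ satisfies $\|\vg\|_p\leq R\|D\vf\|_p$ and $\|D\vg\|_p\leq2\|D\vf\|_p$. Let $\eta$ be a standard cut-off function between $B_R(Y)$ and $B_{2R}(Y)$. By H\"older's inequality,
\[
 R^\kappa\|D(\eta\vg)\|_{p_0}^2\leq CR^{4-\frac{2(n+1)}p}\|D\vf\|_p^2\leq C\varepsilon_0^2 .
\]
Apply \eqref{eq:trace} to $\eta\vg$ on $B_\rho(Y)$ with $\rho=\min\{r,R\}$, multiply by $w(Y)$, and integrate in $Y$. Since $e^{-2}\leq w/w(Y)\leq e^2$ on $B_{2\rho}(Y)$, we obtain
\begin{equation}\label{eq:rough}
 \int w|\vg|^2\,d\mu\leq C\varepsilon_0^2\int w\bigl(|\vH|^2+\rho^{-2}\bigr)\,d\mu .
\end{equation}
As $\vf_R$ is bounded, the case $w=1$ shows that $\vf\in L^2(\mu)$.

The field $w\vf_R$ and its gradient are bounded, so it may be used in \eqref{eq:fv}. The expression inside the absolute value in \eqref{eq:key} then becomes
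\[
 \int\bigl(Dw\cdot\vH+(Dw-w\vH)\cdot\vg^\perp+w\,S:D\vf_R\bigr)\,d\mu .
\]
Here $|D\vf_R|\leq CR^{-(n+1)/p}\|D\vf\|_p\leq CR^{-2}$. By Young's inequality, the integrand is bounded in absolute value by $w(\frac14|\vH|^2+3|\vg|^2+C\rho^{-2})$. Now \eqref{eq:rough} gives \eqref{eq:key} if $\varepsilon_0$ is small.
\end{proof}

\section{Area estimates}\label{sec:4}

In this section, we assume (A1) or (A2), and $(\mu_t,E_t)$ is a global solution of finite energy. Fix $\Lambda\in L^1_{loc}([0,\infty))$ with $\Lambda\geq1$ such that $R(t):=\Lambda(t)^{-1/2}$ satisfies
\begin{equation}\label{eq:Lambda}
 R(t)^{2-\frac{n+1}p}\|\vf(\cdot,t)\|_{1,p}\leq\varepsilon_0\qquad\text{for a.e. }t .
\end{equation}
We can take $\Lambda=1+(\|\vf\|_{1,p}/\varepsilon_0)^q$ under (A1), and $\Lambda=1$ under (A2). The field $\vb(\cdot,t):=\vf_{R(t)}(\cdot,t)$ satisfies $\|\vb\|_{1,\infty}\leq C\Lambda$. For $w$ as in Proposition \ref{prop:key} and a.e.\ $t$,
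\begin{equation}\label{eq:upper}
 \B(\mu_t,\vf,w)\leq\int\Bigl(Dw\cdot\vb-\frac12w|\vH|^2+C(\Lambda+r^{-2})w\Bigr)d\mu_t .
\end{equation}
If $\|\phi\|_{C^1}\leq1$, we can apply \eqref{eq:key} to $\phi+2$ and to $2$. By linearity,
\begin{equation}\label{eq:abs}
 |\B(\mu_t,\vf,\phi)|\leq C\|\phi\|_{C^1}\int(|\vH|^2+\Lambda)\,d\mu_t
\end{equation}
for all $\phi$. By dominated convergence, (W2) therefore holds for all nonnegative $C^1$ functions which are bounded together with their first derivatives.

We use the weight $\omega(Z):=\exp(-\sqrt{1+|Z|^2})$. It satisfies $|D\omega|\leq\omega$ and $\omega(2Z)\leq e^2\omega(Z)^2$.

\begin{lemma}\label{lem:phase}
Let $0\leq s<t\leq s+1$ and $M=\sup_{s\leq\tau\leq t}\mu_\tau(\R^{n+1})$. Then
\[
 |E_t\triangle E_s|\leq CM\Bigl(\sqrt{t-s}+\int_s^t\Lambda\,d\tau\Bigr).
\]
\end{lemma}

\begin{proof}
Tile $\R^{n+1}$ by cubes $Q$ with centers $Y_Q$ and side $r=\sqrt{t-s}$. Put $m_Q=\sup_{s\leq\tau\leq t}\mu_\tau(Q)$ and $w_Q=\omega((X-Y_Q)/r)$. By (W2) and \eqref{eq:upper},
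\[
 m_Q\leq C\mu_s(w_Q)+C\int_s^t(r^{-2}+r^{-1}\Lambda)\mu_\tau(w_Q)\,d\tau .
\]
Since $\sum_Qw_Q\leq C$, we get $\sum_Qm_Q\leq CM(1+r^{-1}\int_s^t\Lambda)$.

The Poincar\'e inequality gives $\min\{|Q\cap E_\tau|,|Q\setminus E_\tau|\}\leq C_0rm_Q$ for $s\leq\tau\leq t$, with $C_0=C_0(n)$. If $2C_0rm_Q<|Q|$, then by continuity the minimum is attained by the same phase for all $\tau$. Hence $|Q\cap(E_t\triangle E_s)|\leq2C_0rm_Q$. This bound is trivial for the other cubes, and we sum over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Under (A1), use \eqref{eq:key} with $w=1$, $r=\infty$ and $R^{-2}\downarrow(\|D\vf\|_p/\varepsilon_0)^q$. This gives
\[
 \B(\mu_t,\vf,1)\leq-\frac12\int|\vH|^2\,d\mu_t+C(n,p)\|D\vf\|_p^q\,\mu_t(\R^{n+1}).
\]
Under (A2) we can let $R\to\infty$, and the last term is absent. Gronwall's inequality proves \eqref{eq:area}.

For \eqref{eq:support}, we prove a version of Brakke's clearing out lemma \cite[6.3]{Br} along the flow of $\vb$. Fix $s_0>0$. Choose a compact interval $I\subset(0,\infty)$ with $s_0$ in its interior such that $\int_I\Lambda\leq1$ and $\int_I\|D\vb\|_\infty\leq\log2$. Let $\Phi_t$ be the flow of $\vb$ with $\Phi_{s_0}=\mathrm{id}$. For $t\in I$, the maps $\Phi_t^{\pm1}$ are $2$-Lipschitz diffeomorphisms. Put
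\[
 w(X,t)=\omega\Bigl(\frac{\Phi_t^{-1}(X)-Y}r\Bigr),\qquad m_Y(r,t)=r^{-n}\mu_t(w(\cdot,t)).
\]
Then $|Dw|\leq2w/r$ and $\partial_tw+\vb\cdot Dw=0$. Hence (W2), \eqref{eq:upper} and Gronwall's inequality give
\begin{equation}\label{eq:local}
 m_Y(r,t_2)+r^{-n}\int_{t_1}^{t_2}\!\!\int w|\vH|^2\,d\mu_tdt\leq Cm_Y(r,t_1)
\end{equation}
for $t_1\leq t_2\leq t_1+3r^2$ in $I$. To justify the use of $w$, which need not be $C^1$ in time, first replace $\vb$ in its definition by a mollification $\vb^j$ of $\chi_I\vb$ in time. The resulting functions $w^j$ converge to $w$. The error $\iint|Dw^j||\vb-\vb^j|\,d\mu_tdt$ tends to zero, because $Dw^j$ decays uniformly at infinity and $\vb^j\to\vb$ in $L^1(I;C(\overline B_\rho))$ for every $\rho$.

Suppose that $[t,t+r^2]\subset I$. By \eqref{eq:local}, there is $t'\in(t,t+\frac34r^2)$ such that $\mu_{t'}$ is admissible and
\[
 \int(|Dw|+w|\vH|)\,d\mu_{t'}\leq Cr^{n-1}m_Y(r,t).
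\]
For $n\geq2$, the Michael-Simon inequality \cite{MS}, \cite[Section 18]{Si} bounds $\|w\|_{L^{n/(n-1)}(\mu_{t'})}$ by $C$ times the left-hand side. For $n=1$ the same holds for the $L^\infty(\mu_{t'})$ norm, as one sees by inserting $wZ/\max\{|Z|,\rho\}$ in \eqref{eq:fv} and letting $\rho\to0$. Since $w\leq1$, it follows that $\mu_{t'}(w^2)\leq Cr^nm_Y(r,t)^\gamma$, where $\gamma=\frac n{n-1}$ for $n\geq2$ and $\gamma=2$ for $n=1$. Using $\omega(2Z)\leq e^2\omega(Z)^2$ and \eqref{eq:local} at the scale $r/2$, we obtain
\[
 m_Y\bigl(\tfrac r2,t+\tfrac34r^2\bigr)\leq Cm_Y(r,t)^\gamma .
\]

By iteration and \eqref{eq:local}, there is $\eta_0=\eta_0(n)>0$ such that $m_Y(r,s-r^2)<\eta_0$ implies $m_Y(2^{-j}r,s)\leq C2^{-\gamma^j}$ for all $j$. In particular, it implies
\[
 \mu_s\bigl(B_\rho(\Phi_s(Y))\bigr)=o(\rho^{n+1})\qquad\text{as }\rho\to0 .
\]
A measure with this decay at every point of an open set vanishes there. For fixed $t_0$, the condition $m_Y(\sqrt{s-t_0},t_0)<\eta_0$ is open in $(Y,s)$. Thus $m_Y(r,s_0-r^2)\geq\eta_0$ for all $Y\in\Gamma_{s_0}$ and all small $r$. Summing this inequality, we see that an $r$-separated subset of $\Gamma_{s_0}$ has at most $Cr^{-n}\mu_{s_0-r^2}(\R^{n+1})$ points. This proves that $\Gamma_{s_0}$ is compact and satisfies \eqref{eq:support}. The required open set is $\{X\notin\Gamma_{s_0}:\chi(X,s_0)=1\}$.
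\end{proof}

\begin{remark}
If $p<n+1$, the Sobolev inequality gives $|\vb|^2\leq C(n,p)\Lambda$. Then \eqref{eq:rough} shows that $\vf\in L^2(d\mu_tdt)$ on bounded time intervals, as in \cite{TT,LT}. The same holds if $n=1$ and $\vf\in L^\infty_tL^2_x$ in addition. In the other cases, the integral in (W2) is an iterated integral, which converges by \eqref{eq:abs}.
\end{remark}

\section{Existence of weak solutions}\label{sec:5}

We start from the following known result: if $\vf$ is smooth and compactly supported, and $E_0$ is a bounded open set with smooth boundary, then there is a global solution of finite energy. This is contained in \cite[Theorem 4.2]{LT}, which holds in all dimensions; see also \cite[Section 2.4]{TT}. We pass to the limit by adapting the compactness argument of Ilmanen \cite[Section 7]{Il}.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We may assume that $|E_0|>0$. Choose bounded open sets $E_0^j$ with smooth boundary such that $|E_0^j\triangle E_0|\to0$ and the perimeters converge \cite[Section 13.2]{Ma}. Extend $\vf$ by zero to negative times. By cutting off and mollifying, we obtain $\vf^j\in C_c^\infty$ such that $\vf^j(\cdot,t)\to\vf(\cdot,t)$ in $W^{1,p_0}_{loc}$ for a.e.\ $t$, and $\|\vf^j\|_{1,p}$ is at most twice a mollification in time of $\|\vf\|_{1,p}$. Under (A1), these mollifications converge in $L^q_{loc}$, so that a subsequence has a majorant in $L^q_{loc}$. Under (A2), we have $\|\vf^j\|_{1,p}\leq\varepsilon_0$. In both cases, \eqref{eq:Lambda} holds for $\vf$ and all $\vf^j$ with a single function $\Lambda$.

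Let $(\mu_t^j,E_t^j)$ be a solution with data $\vf^j$ and $E^j_0$. Denote its mean curvature by $\vH_j$, and put $h_j(t)=\int|\vH_j|^2\,d\mu^j_t$. By \eqref{eq:area},
\begin{equation}\label{eq:uniform}
 \sup_j\Bigl(\sup_{t\leq\tau}\mu_t^j(\R^{n+1})+\int_0^\tau h_j\,dt\Bigr)<\infty\qquad\text{for all }\tau .
\end{equation}
For nonnegative $\phi\in C^1_c(\R^{n+1})$, the functions $t\mapsto\mu_t^j(\phi)$ have locally uniformly bounded variation, by (W2) and \eqref{eq:abs}. Helly's theorem gives a subsequence such that $\mu_t^j\to\mu_t$ as Radon measures for every $t$. By Lemma \ref{lem:phase} and the Arzel\`a-Ascoli theorem, we may also assume that $\chi_{E_t^j}\to\chi_{E_t}$ in $L^1_{loc}$, locally uniformly in $t$. Then (W3) follows from the lower semicontinuity of the perimeter and the choice of $E_0^j$.

By Fatou's lemma, $\liminf_jh_j(t)<\infty$ for a.e.\ $t$. Fix such a time at which $\vf^j(\cdot,t)$ converges, and take any subsequence along which $h_j(t)$ is bounded. By Allard's compactness theorem for integral varifolds with bounded mass and first variation \cite[6.4]{Al}, the measure $\mu_t$ is admissible and the associated varifolds converge. Moreover, $\vH_j\mu_t^j\to\vH\mu_t$, and $\int\phi|\vH|^2\,d\mu_t\leq\liminf\int\phi|\vH_j|^2\,d\mu_t^j$ for continuous $\phi\geq0$. Therefore, along this subsequence,
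\begin{equation}\label{eq:usc}
 \limsup_j\B(\mu_t^j,\vf^j,\phi)\leq\B(\mu_t,\vf,\phi)\qquad\text{for }0\leq\phi\in C_c^1 .
\end{equation}
Indeed, this is clear if $\vf^j$ and $\vf$ are replaced by one smooth field $\tilde{\vf}$. By Proposition \ref{prop:trace}, the errors of this replacement are bounded by a constant independent of $j$ times the $W^{1,p_0}$ norms of $\vf^j-\tilde{\vf}$ and $\vf-\tilde{\vf}$ on a fixed ball. These can be made arbitrarily small.

The same semicontinuity on the sublevel sets of $\int(1+|\vH|^2)\,d\mu$ shows that the functions of $t$ considered here are measurable. Fatou's lemma and Proposition \ref{prop:key} now give (W1), the finiteness of the energy, and \eqref{eq:abs} for the limit.

To prove (W2), fix $\phi$ and $\delta>0$, and write $\B_j(t)=\B(\mu_t^j,\vf^j,\phi)$. Apply \eqref{eq:upper} to $w=\phi+\delta$ and \eqref{eq:key} to $w=\delta$. On $[t_1,t_2]$, this gives
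\[
 \B_j\leq2\delta h_j+C_\delta\Lambda ,
\]
where $C_\delta$ is independent of $j$ and $t$. Consequently, $h_j(t)$ is bounded along any subsequence on which $\B_j(t)-3\delta h_j(t)$ is bounded below. By \eqref{eq:usc},
\[
 \limsup_j\bigl(\B_j(t)-3\delta h_j(t)\bigr)\leq\B(\mu_t,\vf,\phi)\qquad\text{for a.e. }t .
\]
Since $\B_j-3\delta h_j\leq C_\delta\Lambda$, Fatou's lemma yields
\[
 \limsup_j\int_{t_1}^{t_2}\B_j\,dt\leq\int_{t_1}^{t_2}\B(\mu_t,\vf,\phi)\,dt+3\delta\sup_j\int_{t_1}^{t_2}h_j\,dt .
\]
We let $\delta\to0$ and use \eqref{eq:uniform}. The other terms of (W2) converge, and the proof is complete.
\end{proof}

\section{Optimality}\label{sec:6}

\subsection{Barriers}
We say that a space-time set $K$ has \emph{property} (B) at $(X_0,t_0)\in K$ if the following holds. Whenever $\varphi$ is smooth near this point and its restriction to $K\cap\{t\leq t_0\}$ has a local maximum there, some $n$-plane $S$ satisfies
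\begin{equation}\label{eq:B}
 SD\varphi=0,\qquad\partial_t\varphi+\vf\cdot D\varphi-S:D^2\varphi\geq0\qquad\text{at }(X_0,t_0).
\end{equation}
The next two lemmas are versions of known results; see Ambrosio-Soner \cite{AS} and Hershkovits-White \cite{HW}.

\begin{lemma}\label{lem:B}
Let $\Gamma$ be the track of a weak solution, and let $\vf$ be continuous near $(X_0,t_0)\in\Gamma$. If $t_0>0$, then $\Gamma$ has property {\rm(B)} at this point. If $t_0=0$, then $X_0\in\supp\mu_0$.
\end{lemma}

\begin{proof}
Let $t_0>0$, and suppose that (B) fails for $\varphi$. After subtracting a constant and $|X-X_0|^4+(t-t_0)^2$, we may assume that the maximum is strict and equals zero. By the compactness of the Grassmannian, there are $\lambda>0$ and a small cylinder $Q=\overline B_h(X_0)\times[t_0-h,t_0+h]$ on which
\[
 \partial_t\varphi+(I-S)\vf\cdot D\varphi-S:D^2\varphi-\lambda|SD\varphi|^2\leq-1/\lambda\qquad\text{for all }S .
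\]
Put $\psi=\varphi+\varepsilon$, where $\varepsilon\in(0,1/\lambda)$ is small. Since $\Gamma$ is closed, there is $t_1\in(t_0,t_0+h)$ with the following properties. On $\Gamma\cap Q\cap\{t\leq t_1\}$ we have $\psi\leq2\varepsilon$, and $\psi<0$ at those points of this set which lie on the side or the bottom of $Q$. Thus $\phi=\psi_+^3$ can be cut off and used in (W2) on $[t_0-h,t_1]$. By \eqref{eq:fv} and Young's inequality,
\begin{align*}
 \mu_t(\partial_t\phi)+\B(\mu_t,\vf,\phi)
 &\leq\int\Bigl(\partial_t\phi+\vf^\perp\cdot D\phi-S:D^2\phi+\frac14|\vf|^2\phi\Bigr)d\mu_t\\
 &\leq\int_{B_h(X_0)}3\psi_+^2\Bigl(-\frac1\lambda+\varepsilon|\vf|^2\Bigr)d\mu_t\leq0 .
\end{align*}
Hence $\mu_t(\phi)=0$ on $[t_0-h,t_1]$, which contradicts $(X_0,t_0)\in\Gamma$.

If $t_0=0$ and $X_0\notin\supp\mu_0$, put $\mu_t=0$ and $\vf(\cdot,t)=\vf(\cdot,0)$ for $t<0$. Then (W2) persists near $X_0$, so (B) holds at $(X_0,0)$. The function $\varphi=-t$ gives a contradiction.
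\end{proof}

\begin{lemma}\label{lem:compare}
Let $K\subset\R^{n+1}\times[0,T]$, and let $\varphi$ be continuous and smooth near its zero set. Suppose that $K\cap\{\varphi\geq0\}$ is a compact subset of $\{t>0\}$, at each point of which $K$ has property {\rm(B)}. If no plane satisfies \eqref{eq:B} at any zero of $\varphi$, then $\varphi<0$ on $K$.
\end{lemma}

\begin{proof}
Otherwise, let $t_0$ be the first time at which $K$ meets $\{\varphi\geq0\}$. A point of $K_{t_0}$ with $\varphi>0$ would be a local maximum point of $-t$ on $K\cap\{t\leq t_0\}$, contrary to (B). So the maximum of $\varphi$ on $K\cap\{t\leq t_0\}$ is zero, which again contradicts (B).
\end{proof}

We often take $\varphi=a^2-|X-Y|^2-(2n+1+2aM)t$. Suppose that in $\overline B_a(Y)\times[0,t]$ we have $|\vf|\leq M$, and that $K$ is closed there and has property (B) at positive times. Then
\begin{equation}\label{eq:sphere}
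 K_0\cap\overline B_a(Y)=\emptyset,\quad(2n+1+2aM)t\leq a^2\quad\Longrightarrow\quad Y\notin K_t .
\end{equation}

The next lemma expresses the fact that different sheets cannot reconnect. It is in the spirit of White's theorem on the topology of weak flows \cite{Wh}. Its proof is Ilmanen's avoidance principle \cite{Il}, carried out on a double cover.

\begin{lemma}\label{lem:root}
Let $\vf$ be bounded and Lipschitz on $\R^{n+1}\times[0,T]$. Let $K\subset\R^{n+1}\times[0,T]$ be compact, with property {\rm(B)} at all its points with $t>0$. Let $G:K\to\CC\setminus\{0\}$ be continuous. Then every continuous square root of $G$ on $K_0\times\{0\}$ extends to a continuous square root of $G$ on $K$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that the arguments of $G$ at any two points within distance $\delta$ differ by less than $\pi/4$. The quotient of square roots at two such points lies within the angle $\pi/8$ of either the positive or the negative real axis. In the first case, we call the roots \emph{matched}. We take $\delta$ so small that the given root is matched at all such pairs of points of $K_0$.

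Suppose that the root has been extended to a continuous root $W$ on $K^\tau=K\cap\{t\leq\tau\}$. Fix $\lambda>2\Lip\vf$ and put $\delta_1=\frac12\delta e^{-\lambda T/2}$. We claim that
\begin{equation}\label{eq:matched}
 W(X,\tau)\text{ and }W(Y,\tau)\text{ are matched if }X,Y\in K_\tau,\ |X-Y|\leq\delta_1 .
\end{equation}
Suppose not. The pairs $((X,t),(Y,s))\in K^\tau\times K^\tau$ within distance $\delta$ at which $W$ is not matched form a compact set. On this set, the minimum of
\[
 F=e^{\lambda t}|X-Y|^2+k(t-s)^2
\]
is at most $\delta^2/4$. As $k\to\infty$, a subsequence of the minimum points converges to an unmatched pair with $t=s$ and $|X-Y|\leq\delta/2$. This limit necessarily has $X\neq Y$ and $t>0$. For large $k$, the minimum point is therefore a local minimum point of $F$ on $K^\tau\times K^\tau$, with $X\neq Y$ and $t,s>0$.

Apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero function on each factor $K^\tau$. It gives symmetric matrices $A,A'$ with $\operatorname{diag}(A,A')\leq F''+(F'')^2$, where $F''$ is the full Hessian of $F$, and with the following property. There are quadratic polynomials with local minima on $K^\tau$ at points tending to $(X,t)$, whose gradients and Hessians at those points tend to $(D_XF,\partial_tF)$ and $A$. The same holds at $(Y,s)$ with $(D_YF,\partial_sF)$ and $A'$. We apply (B) to the negatives of these polynomials. With $S=(X-Y)^\perp$, regarded as a spatial plane, we obtain
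\[
 \partial_tF+\vf(X,t)\cdot D_XF\leq S:A,\qquad\partial_sF+\vf(Y,s)\cdot D_YF\leq S:A' .
\]
Since $F$ is invariant under simultaneous translations of $X$ and $Y$, we have $S:(A+A')\leq0$. Adding the two inequalities gives
\[
 \lambda|X-Y|^2+2\bigl(\vf(X,t)-\vf(Y,s)\bigr)\cdot(X-Y)\leq0 .
\]
In the limit $k\to\infty$, this contradicts $\lambda>2\Lip\vf$. Thus \eqref{eq:matched} holds.

By \eqref{eq:sphere}, there is $h\in(0,\delta_1/3)$, independent of $\tau$, such that every $(X,t)\in K$ with $\tau\leq t\leq\tau+h$ admits $X'\in K_\tau$ with $|X-X'|\leq\delta_1/3$. Define $W(X,t)$ to be the root matched with $W(X',\tau)$. By \eqref{eq:matched}, the values so obtained at two points within distance $\delta_1/3$ are matched, whatever the choices of $X'$. Hence $W$ is well defined, and it is a continuous extension to $K^{\tau+h}$. Finitely many steps reach the time $T$.
\end{proof}

\subsection{Exponential growth of the area}
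We use a stirring protocol of the type introduced by Boyland-Aref-Stremler \cite{BAS} for material lines in a planar fluid. Define
\[
 \pi(X)=(|x|^n-20)+ix_{n+1}\in\CC,\qquad\Delta=\{|z|<10\},\qquad\mathcal D=\pi^{-1}(\Delta)\subset B_{32}.
\]
The map $X\mapsto(\pi(X),x/|x|)$ identifies $\mathcal D$ with $\Delta\times\Sph^{n-1}$, and the Lebesgue measure with a constant multiple of the product measure. Hence compactly supported area-preserving maps of $\Delta$ act as volume-preserving maps of $\R^{n+1}$.

Put $a_0=6i$, $a_1=2i$, $a_2=-2i$ and $a_3=-6i$. Let $\theta$ be smooth, with $\theta(\rho)=1$ for $\rho\leq3$ and $\theta(\rho)=0$ for $\rho\geq5$. Let $\mathcal A$ rotate each circle $|z|=\rho$ by $\theta(\rho)$ full turns, and let $\mathcal A'$ do the same to the circles $|z+4i|=\rho$. The two directions of rotation will be chosen below. Both maps preserve area and are the identity on the unit discs around the $a_j$.

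Consider the branched double cover
\[
 \Sigma=\{(z,w)\in\Delta\times\CC:w^2=G_0(z)\},\qquad G_0(z)=\prod_{j=0}^3(z-a_j).
\]
Each of the circles $|z|=\frac72$ and $|z+4i|=\frac72$ encloses two branch points. It therefore has two closed lifts, which bound an annulus in $\Sigma$. Choose oriented lifts $\alpha$ and $\beta$, respectively. They are homologous to the loops over $[a_1,a_2]$ and $[a_2,a_3]$, so their intersection number is $\alpha\cdot\beta=\pm1$. The map $\mathcal A$ lifts to the product of the Dehn twists about the two lifts of the first circle. This product acts on $H_1(\Sigma)$ by $\gamma\mapsto\gamma\pm2(\gamma\cdot\alpha)\alpha$, where the sign changes with the direction of rotation \cite[Proposition 6.3]{FM}. The same holds for $\mathcal A'$ and $\beta$. We choose the directions so that the lift $\widetilde\Psi$ of $\mathcal A'\circ\mathcal A$ satisfies
\[
 \widetilde\Psi^{-1}_*=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}
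\]
on the span of $\alpha,\beta$. Consequently,
\begin{equation}\label{eq:homology}
 \widetilde\Psi^{-N}_*\alpha=m_N\alpha+m_N'\beta,\qquad m_N\geq5^N .
\end{equation}

Performing the two rotations one after the other, and repeating them periodically, we obtain a smooth area-preserving isotopy $\Psi_s$, $s\geq0$. It satisfies $\Psi_0=\mathrm{id}$, $\Psi_1=\mathcal A'\circ\mathcal A$ and $\Psi_{s+1}=\Psi_s\circ\Psi_1$. The field $\bm v(X,s)$ which generates its action on $\R^{n+1}$ is smooth, divergence-free, $1$-periodic in $s$, and compactly supported in $\mathcal D$.

Fix a smooth function $\sigma_0:\CC\to[0,1]$, supported in the four unit discs, such that $\sigma_0(a_j)=1$ and $D\sigma_0\neq0$ on $\{\frac14\leq\sigma_0\leq\frac34\}$. Put
\[
 \sigma(X,s)=\sigma_0\bigl(\Psi_s^{-1}(\pi(X))\bigr).
\]
Then $\partial_s\sigma+\bm v\cdot D\sigma=0$. Since $\Psi_1$ is the identity on the discs, $\sigma$ is $1$-periodic in $s$. We can thus choose constants $L,L'$ such that
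\[
 L>n\sup|D^2\sigma|,\qquad L'|D\sigma|^2\geq L\ \text{ on }\{\tfrac14\leq\sigma\leq\tfrac34\}.
\]
Put $t_*=\min\{\frac1{2L},\frac1n\}$. Finally, fix a smooth field $\bm e$, supported in $B_{50}\setminus\overline B_{32}$, which equals $nX/|X|^2$ for $35\leq|X|\leq40$.

Let $N\in\mathbb N$ and $T>0$. Let $s:[0,T]\to[0,N]$ be smooth, with $s=0$ near $0$ and $s=N$ on $[T/2,T]$. Let $\lambda\in C_c^\infty((0,T);[0,1])$ satisfy $\int_0^T(1-\lambda)\,dt\leq t_*$. Our building block is
\begin{equation}\label{eq:block}
 \vf(X,t)=s'(t)\,\bm v(X,s(t))+\lambda(t)\bigl(\bm e(X)-L'D\sigma(X,s(t))\bigr).
\end{equation}
The second term is needed only for the endpoint example $\vf^{(2)}$.

\begin{proposition}\label{prop:stir}
Suppose that, after a translation in time, a weak solution is defined in an open neighborhood of $\overline B_{50}\times[0,T]$. Suppose that its transport term is continuous there and is given by \eqref{eq:block} on $\overline B_{50}\times[0,T]$. Assume that $\Gamma_0\cap B_{50}$ lies in the slab $\{|x_{n+1}|\leq\frac14\}$, and that in $B_{50}$ we have $\chi(\cdot,0)=1$ below the slab and $\chi(\cdot,0)=0$ above it. Then
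\[
 P(E_t;\mathcal D)\geq c\,5^N\qquad\text{for }T/2\leq t\leq T .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the track avoids the moving branch points.} Let
\[
 \varphi(X,t)=\sigma(X,s(t))-\frac14-L\int_0^t(1-\lambda)\,d\tau .
\]
Then $\varphi<0$ on $\Gamma_0$. At a zero of $\varphi$ we have $\frac14\leq\sigma\leq\frac34$, and hence
\[
 \partial_t\varphi+\vf\cdot D\varphi=-L(1-\lambda)-\lambda L'|D\sigma|^2\leq-L<S:D^2\varphi
\]
for all $S$. By Lemmas \ref{lem:B} and \ref{lem:compare}, $\sigma<\frac34$ on $\Gamma$ for $0\leq t\leq T$. Thus
\[
 G(X,t):=G_0\bigl(\Psi_{s(t)}^{-1}(\pi(X))\bigr)
\]
has no zero on $\Gamma$. It also has no zero with $X\notin\mathcal D$.

\emph{Step 2: $G$ has a square root on the track.} Let $\varrho(t)^2=40^2-2n\int_0^t(1-\lambda)\,d\tau$. The spheres $|X|=\varrho(t)$ solve \eqref{eq:flow} classically, so their track has property (B). It follows that the compact set
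\[
 K=\bigl(\Gamma\cap\{|X|\leq\varrho(t)\}\bigr)\cup\{|X|=\varrho(t)\},\qquad0\leq t\leq T,
\]
has property (B) at positive times. The polynomial $G_0$ has a holomorphic square root $w_0$ outside the two cuts $[a_0,a_1]$ and $[a_2,a_3]$, and $\pi(K_0)$ does not meet these cuts. By Lemma \ref{lem:root}, $w_0\circ\pi$ extends from $K_0$ to a continuous square root $W$ of $G$ on $K$.

\emph{Step 3: conserved periods.} Define
\[
 \Pi:\Sigma\times\Sph^{n-1}\times[0,T]\to\mathcal D\times[0,T],\qquad\Pi(z,w,\vartheta,t)=(\Psi_{s(t)}(z),\vartheta,t).
\]
The set $\Pi^{-1}(\Gamma)$ is the union of the two disjoint closed sets $\Gamma^\pm$ on which $w=\pm W\circ\Pi$. Choose a smooth function $\psi$ with values in $[0,1]$ which equals $1$ near $\Gamma^+$ and $0$ near $\Gamma^-$. Since $\chi\circ\Pi$ is locally constant outside $\Gamma^+\cup\Gamma^-$, the form
\[
 \Theta=(\chi\circ\Pi)\,d\psi
\]
is smooth and closed. Its period $\ell(\gamma)$ over $\gamma\times\{\vartheta\}\times\{t\}$ is therefore independent of $t$, and is a linear function of $\gamma\in H_1(\Sigma)$.

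We compute the periods at $t=0$. Over the strip $\{|\operatorname{Im}z|\leq\frac14\}$, the surface $\Sigma$ consists of the two sheets $w=\pm w_0(z)$, and $\Gamma_0^\pm$ lies in the respective sheet. Let $\psi_0\in C^\infty(\Sigma)$ equal $1$ near the first sheet and $0$ near the second. At $t=0$, the function $(\chi\circ\Pi)(\psi-\psi_0)$ is smooth, so we may replace $\psi$ by $\psi_0$ without changing the periods. The loop $\beta$ lies below the strip, where $\chi=1$; hence $\ell(\beta)=0$. The period $\ell(\alpha)$ is the increment of $\psi_0$ along the arc of $\alpha$ below the strip. This arc crosses the cut $[a_2,a_3]$ once, so it joins the two sheets. Thus $\ell(\alpha)=\pm1$, with a sign independent of $\vartheta$.

\emph{Step 4: the perimeter.} Fix $t\geq T/2$. Let $\iota$ be the lift of the annulus $\{3<|z|<5\}$ to $\Sigma$ whose image contains $\alpha$, and put
\[
 \hat\psi(z,\vartheta)=\psi\bigl(\widetilde\Psi^{-N}(\iota(z)),\vartheta,t\bigr).
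\]
Since $\Pi(\widetilde\Psi^{-N}(\iota(z)),\vartheta,t)=(z,\vartheta,t)$, Step 3 and \eqref{eq:homology} give
\[
 \oint_{|z|=\rho}\chi(z,\vartheta,t)\,d\hat\psi=m_N\ell(\alpha)\qquad\text{for }3<\rho<5,\ \vartheta\in\Sph^{n-1}.
\]
Fix a nonzero $\eta\in C_c^\infty((3,5))$ with $\eta\geq0$. Let $\bm\xi$ be the divergence-free field on $\mathcal D$ which corresponds to the planar field $\eta(|z|)iz$. Integrating in $\rho$ and $\vartheta$, we obtain
\[
 c\,m_N=\Bigl|\int_{E_t}\bm\xi\cdot D\hat\psi\,dX\Bigr|=\Bigl|\int_{E_t}\Div(\hat\psi\bm\xi)\,dX\Bigr|\leq P(E_t;\mathcal D)\sup|\bm\xi| ,
\]
because $0\leq\hat\psi\leq1$. This proves the proposition.
\end{proof}

\subsection{The counterexamples}
We superpose rescaled copies of \eqref{eq:block}. Alberti-Crippa-Mazzucato \cite{ACM} used a similar superposition to show loss of regularity for the linear continuity equation.

\begin{proof}[Proof of Theorem \ref{thm:non}]
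Put $r_k=2^{-k^2}$, $t_k=r_kr_{k+1}$ and $N_k=(n+2)k^2$. Let $\vf_k$ be the field \eqref{eq:block} with $N=N_k$ and $T=T_k$, extended by zero in time, where
\begin{alignat*}{2}
 &T_k=t_*,\quad|s'|\leq CN_k,\quad\lambda=0&\qquad&\text{for }\vf^{(1)},\\
 &T_k=N_k,\quad|s'|\leq4&&\text{for }\vf^{(2)}.
\end{alignat*}
The intervals $I_k=[t_k,t_k+T_kr_k^2]$ are disjoint for $k\geq k_0(n)$, and they converge to $0$. In each case, our field is
\[
 \sum_{k\geq k_0}\frac1{r_k}\vf_k\Bigl(\frac X{r_k},\frac{t-t_k}{r_k^2}\Bigr).
\]
It is compactly supported, and smooth except at $(0,0)$. The $k$-th term of $\vf^{(1)}$ is divergence-free, and its norms in $L^q_tW^{1,p}_x$ and in $L^\infty_tL^2_x$ are at most
\[
 CN_kr_k^{\frac{n+1}p+\frac2q-2}\qquad\text{and}\qquad CN_kr_k^{\frac{n-1}2},
\]
respectively. The terms of $\vf^{(2)}$ have disjoint time supports and are bounded in $L^\infty_tW^{1,(n+1)/2}_x$, uniformly in $k$. This proves (i).

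Suppose that a weak solution as in (ii) exists, and let $k$ be large. Let $Y\in B_{50r_k}$ satisfy $|y_{n+1}|>r_k/4$. The ball $\overline B_{r_k/8}(Y)$ meets neither $\partial E_0$ nor $\overline B_{50r_{k+1}}$, so the transport term vanishes on it for $t\leq t_k$. Since $t_k/r_k^2\to0$, Lemma \ref{lem:B} and \eqref{eq:sphere} show that $Y\notin\Gamma_t$ for $0\leq t\leq t_k$. In particular, $\chi(Y,t_k)=\chi(Y,0)$.

After parabolic rescaling, Proposition \ref{prop:stir} therefore applies on $I_k$. It gives
\[
 \int_{I_k}P(E_t;B_{50r_k})\,dt\geq c\,5^{N_k}r_k^{n+2}=c\,(5/2)^{N_k}\to\infty .
\]
This contradicts (W1) and (W3).
\end{proof}

The restriction $p\geq\frac43$ has a different and more elementary cause.

\begin{lemma}\label{lem:curve}
For $n=1$, there are a bounded $C^1$ domain $E_0$ and a time-independent field $\vf\in\bigcap_{1\leq p<4/3}W^{1,p}(\R^2)$ which admit no weak solution in $\R^2\times[0,T)$ for any $T>0$.
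\end{lemma}

\begin{proof}
Choose $\psi\in C^1(\R^2)$, smooth except at $0$, such that $\psi=x_2+|X|^{3/2}$ near $0$, $\psi=1$ outside a compact set, and $E_0=\{\psi<0\}$ is a domain with $D\psi\neq0$ on $\{\psi=0\}$. Put $\bm n=D\psi/|D\psi|$ near $\partial E_0$. Let $\vf$ be $(\Div\bm n)\bm n$ multiplied by a cut-off function which equals $1$ near $\partial E_0$. Then $|\vf|\leq C|X|^{-1/2}$ and $|D\vf|\leq C|X|^{-3/2}$, so $\vf\in W^{1,p}$ for $p<\frac43$.

Near $\partial E_0$ and away from $0$, we have $\vf\cdot D\psi=S:D^2\psi$ for $S=\bm n^\perp$. The track of a weak solution is bounded on compact time intervals, by \eqref{eq:sphere}. Lemma \ref{lem:compare} with $\varphi=\pm\psi-\varepsilon(1+t)$ and $\varepsilon\to0$ then shows that $\Gamma_t\subset\partial E_0$. Hence $E_t=E_0$ and $\mu_t\geq\mathscr{H}^1\lfloor_{\partial E_0}$. But $|\vf|=(\frac34+o(1))|X|^{-1/2}$ on $\partial E_0$ as $X\to0$. So $\vf\notin L^2_{loc}(\mu_t)$, contrary to (W1).
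\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (a) holds, we can decrease $q$ until $(p,q)$ is critical, and (b) follows from Theorem \ref{thm:exist}. Clearly (b) implies (c). If (a) fails, then $(p,q)$ is supercritical, or $(p,q)=(\frac{n+1}2,\infty)$, or $n=1$ and $p<\frac43$. In the first two cases, (c) fails for a ball by Theorem \ref{thm:non}. In the last case, it fails by Lemma \ref{lem:curve}.
\end{proof}

\section{Final remark}

The exponential in \eqref{eq:area} is of the right order. Indeed, the field \eqref{eq:block} with $T=N$ and $|s'|\leq4$ satisfies $\int_0^T\|D\vf\|_p^q\,dt\leq C(n,p)N$. If $E_0$ is a fixed large ball tangent from below to $\{x_{n+1}=0\}$ at the origin, this field produces an area of at least $c\,5^N$.

It was suggested in \cite[Section 7]{MT} that the Neumann problem for graphs has a global solution whenever $\vf$ is H\"older continuous. This is not so, even for smooth divergence-free fields. Take $u_0\equiv0$ and the field \eqref{eq:block} with $\lambda=0$, rescaled to fit in the cylinder. Halfway through the first rotation, $a_1$ and $a_2$ have exchanged places. By Step 1 of the proof of Proposition \ref{prop:stir}, each remains in its own phase, so $E_t$ cannot be a subgraph at that time.

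Our existence theorem concerns weak solutions in the whole space. We have not addressed their uniqueness or their smoothness, nor existence under boundary conditions. We also do not know whether large divergence-free fields in $L^\infty_tW^{1,(n+1)/2}_x$ always admit a solution when $n\geq2$, since $\vf^{(2)}$ is not divergence-free. Finally, $\vf^{(1)}$ is a prescribed field, and Theorem \ref{thm:non} does not exclude solutions of a coupled two-phase system. It shows that in $\R^3$ such solutions cannot be obtained from the energy bounds on the velocity alone.

\begin{thebibliography}{99}
\bibitem{Ad} D. R. Adams, \emph{A trace inequality for generalized potentials}, Studia Math. \textbf{48} (1973), 99--105.
\bibitem{ACM} G. Alberti, G. Crippa and A. L. Mazzucato, \emph{Loss of regularity for the continuity equation with non-Lipschitz velocity field}, Ann. PDE \textbf{5} (2019), Paper No. 9.
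\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.
\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. \textbf{43} (1996), 693--737.
\bibitem{BAS} P. L. Boyland, H. Aref and M. A. Stremler, \emph{Topological fluid mechanics of stirring}, J. Fluid Mech. \textbf{403} (2000), 277--304.
\bibitem{Br} K. A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. \textbf{40} (1991), 443--470.
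\bibitem{HW} O. Hershkovits and B. White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, Comm. Anal. Geom. \textbf{31} (2023), 31--67.
\bibitem{Il} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no. 520.
\bibitem{KT} K. Kasai and Y. Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 1--68.
\bibitem{LST1} C. Liu, N. Sato and Y. Tonegawa, \emph{On the existence of mean curvature flow with transport term}, Interfaces Free Bound. \textbf{12} (2010), 251--277.
\bibitem{LST2} C. Liu, N. Sato and Y. Tonegawa, \emph{Two-phase flow problem coupled with mean curvature flow}, Interfaces Free Bound. \textbf{14} (2012), 185--203.
\bibitem{LT} Y. Liu and Y. Tonegawa, \emph{Existence of curvature flow with forcing in a critical Sobolev space}, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online (2026), arXiv:2411.18284.
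\bibitem{LT2} Y. Liu and Y. Tonegawa, \emph{The sharp interface limit of the two-dimensional Navier--Stokes/Allen--Cahn system as a Brakke flow}, arXiv:2611.04631.
\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem{MZ} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. \textbf{99} (1977), 1345--1360.
\bibitem{MS} J. H. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.
\bibitem{MT} M. Mizuno and K. Takasao, \emph{Gradient estimates for mean curvature flow with Neumann boundary conditions}, NoDEA Nonlinear Differential Equations Appl. \textbf{24} (2017), Paper No. 32.
\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
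\bibitem{Si2} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.
\bibitem{TT} K. Takasao and Y. Tonegawa, \emph{Existence and regularity of mean curvature flow with transport term in higher dimensions}, Math. Ann. \textbf{364} (2016), 857--935.
\bibitem{Ta} K. Tashiro, \emph{A note on generalized BV mean curvature flow with a critical forcing term}, arXiv:2608.05760.
\bibitem{Wh} B. White, \emph{The topology of hypersurfaces moving by mean curvature}, Comm. Anal. Geom. \textbf{3} (1995), 317--333.
\bibitem{Zi} W. P. Ziemer, \emph{Weakly differentiable functions}, Springer, 1989.
\end{thebibliography}

\end{document}
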